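# The periodic Drinfeld–Sokolov–Wilson waves are stable: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Christov, Hakkaev, Oh and Stefanov [1] asserts that a family of periodic waves of the Drinfeld–Sokolov–Wilson system is spectrally unstable. That statement is false: every wave in the family is spectrally stable. We prove this with two explicit test functions, without elliptic integrals, index theorems or numerics. We also give shorter proofs of the two well-posedness theorems of [1] and deduce orbital stability.

## 1. Results

Consider real, spatially periodic solutions of
$$u_t+(uv)_x+u_{xxx}=0,\qquad v_t+uu_x=0. \tag{1}$$
An integral without limits or differential denotes the mean over one period, and $\langle\cdot,\cdot\rangle$ is the corresponding Hermitian product. Smooth solutions conserve $\int v$ and
$$M=\int u,\qquad P=\tfrac12\int (u^2+v^2),\qquad E=\tfrac12\int(u_x^2-u^2v).$$

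Let $c>0$, $F<0$ and $27F^2<4c^4$. Let $\psi$ be the smooth, positive, nonconstant periodic solution of
$$(\psi')^2=c\psi^2-\frac{\psi^4}{4c}+2F\psi$$
with its maximum at $0$, and let $L$ be its minimal period. Put $\phi=\psi^2/(2c)$ and $\Psi=(\psi,\phi)$. Then $\Psi(x-ct)$ solves (1). These are exactly the waves written with Jacobi functions in [1, Proposition 1].

The linearized problem on $L$-periodic functions is
$$\partial_x HZ=\lambda Z,\qquad H=\begin{pmatrix}-\partial_x^2+c-\phi&-\psi\\-\psi&c\end{pmatrix},\qquad 0\ne Z\in H^2\times L^2. \tag{2}$$
As in [1, Definition 1], the wave is *spectrally stable* if (2) has no solution with $\operatorname{Re}\lambda>0$.

The main result of [1], its Theorem 3, claims that (2) has a positive eigenvalue for every such wave. It cannot be proved as stated, because the opposite holds for the whole family.

**Theorem A.** *For every wave above, all eigenvalues of (2) lie on the imaginary axis. Thus every wave is spectrally stable.*

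The other results of [1], namely Theorems 1 and 2 and Corollary 1, are true. We reprove them in full.

**Theorem B.**

1. *Let $0\le s\le\frac12$. Data in $H^s\times L^2$ give a solution of (1) in $C([-T,T];H^s\times L^2)$, where $T$ depends only on a bound for their norm. The solution is unique in the class $Y$ of Section 3 and depends continuously on the data. For $s=0$ it is global.*
2. *For data in $X=H^1\times L^2$, the solution lies in $C(\mathbb R;X)$ and conserves $M,P,E$. Its $X$-norm is bounded for all time in terms of the $X$-norm of the data.*

**Corollary C.** *Let $d(Z)=\min_r\|Z-\Psi(\cdot+r)\|_X$. For each wave there are $C,\delta>0$ such that $L$-periodic data with $d(u_0,v_0)<\delta$ satisfy $d(u(t),v(t))\le C\,d(u_0,v_0)$ for all $t$.*

**Previous work.** The only stability analysis of these waves that I know is [1]. All references to it concern the arXiv text of February 2025. It uses a Hamiltonian index formula, a Green's function built from elliptic functions, and numerical evaluations of a kernel condition, a Floquet constant and a $3\times3$ determinant. Its well-posedness proofs use the periodic $L^4$ estimate and, for $H^1\times L^2$, a normal form with further multilinear estimates.

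The principle that one suitable negative vector gives stability when the Morse index is one goes back to Grillakis, Shatah and Strauss [5]. Alves, Natali and Pastor [2] give a version for periodic waves. The scalar operator below also arises for the modified KdV equation, where its Morse index is usually obtained from the period function [4, 6].

**What is new.** The contribution is the corrected theorem with an elementary proof, based on the test functions in Lemmas 1 and 2, together with Corollary C. The entire proof of Theorem A is Section 2, and it uses no result of [1]. Section 3 is independent of it. There we apply the standard methods of [3, 7] to obtain Theorem B from a single estimate, without the $L^4$ estimate or normal forms.

## 2. Proof of Theorem A

The scaling $(u,v)\mapsto c\,(u,v)(c^{3/2}t,c^{1/2}x)$ preserves (1), so we may take $c=1$. Write $\Psi=(2p,2p^2)$ and $a=-F>0$. Then
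$$(p')^2=p^2-p^4-ap,\qquad p''=p-2p^3-\frac a2. \tag{3}$$
The function $p$ is even. On $[0,L/2]$ it decreases from $p_+$ to $p_-$, where $0<p_-<p_+$ are the positive roots of $z^3-z+a$. The zeros of $p'$ modulo $L$ are $0$ and $L/2$, and they are simple.

Put
$$\mathcal L=-\partial_x^2+1-6p^2,\qquad q(f)=\int\big(|f'|^2+(1-6p^2)|f|^2\big).$$
For $Z=(U,V)$ let $W=V-2pU$. The operator $H$ and its quadratic form $Q$ on $X$ are
$$HZ=(\mathcal LU-2pW,\;W),\qquad Q(Z)=q(U)+\int|W|^2. \tag{4}$$
Differentiating (3) gives $\mathcal Lp'=0$, and hence $H\Psi'=0$.

### At most one negative direction

We use Jacobi's classical identity. Let $y$ be real, smooth and periodic, with only simple zeros, and let $\mathcal Ly=\rho y$ with $\rho$ continuous. If $f\in H^1$ vanishes at the zeros of $y$, then
$$q(f)=\int\Big(\Big|f'-\frac{y'}yf\Big|^2+\rho|f|^2\Big). \tag{5}$$
Indeed, the two integrands differ by $(|f|^2y'/y)'$. There is no boundary term at a zero $x_1$ of $y$, because $|f(x)|^2=o(|x-x_1|)$ by Cauchy–Schwarz.

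**Lemma 1.** *There is a point $x_0$ such that $q(f)\ge0$ for all $f\in H^1$ with $f(x_0)+f(-x_0)=0$. Equality holds only for multiples of $p'$.*

*Proof.* Factor $(p')^2=A(p)S(p)$, where
$$A(z)=(p_+-z)(z-p_-),\qquad S(z)=z(z+p_++p_-).$$
Let $b\in(p_-,p_+)$ maximize $AS^3$ on $[p_-,p_+]$, and set
$$w=(p-b)\sqrt{S(p)},\qquad D(z)=A(z)-\tfrac12(z-b)A'(z),\qquad G=S^{3/2}D.$$
Using $p''=\frac12(AS)'(p)$, we find $p'w'-p''w=G(p)$. The derivative of the left side is $-p'\mathcal Lw$, so
$$\mathcal Lw=-G'(p).$$

The function $D$ is affine and is positive at $p_-$ and $p_+$. So on $[p_-,p_+]$ the function $G$ is a product of positive powers of positive affine functions, and $(\log G)''<0$. Since $D(b)=A(b)$ and $D'(b)=\frac12A'(b)$,
$$(\log G)'(b)=\tfrac12\big(\log (AS^3)\big)'(b)=0.$$
Thus $-G'(z)/(z-b)$ is continuous and positive. In other words, $\mathcal Lw=\rho w$ with $\rho$ continuous and positive.

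The zeros of $w$ modulo $L$ are two simple zeros $\pm x_0$. Split $f=f_e+f_o$ into its even and odd parts, so that $q(f)=q(f_e)+q(f_o)$. By hypothesis $f_e$ vanishes at $\pm x_0$. Hence (5) with $y=w$ gives $q(f_e)>0$ unless $f_e=0$. The odd part vanishes at $0$ and $L/2$. Hence (5) with $y=p'$ and $\rho=0$ gives $q(f_o)\ge0$. Equality forces $f_o$ to be a multiple of $p'$ on $(0,L/2)$, and so everywhere by oddness. ∎

### An explicit negative vector

**Lemma 2.** *There are a smooth real periodic $Z_*=(U_*,V_*)$ and a real constant $\sigma$ such that*
$$HZ_*=(\sigma,0)-\Psi,\qquad Q(Z_*)<0.$$

*Proof.* Let $m_k=\int p^k$, and let $\mu=1/m_{-1}$ be the harmonic mean of $p$. Then $1-\mu/p$ has a periodic primitive $g$. Define
$$U_*=gp'+2p-\frac\mu2,\qquad V_*=2pU_*-2p^2,\qquad \sigma=2a+\frac\mu2.$$
By (3),
$$\begin{aligned}
\mathcal L(gp')&=-2g'p''-g''p'=a-2p+4p^3+\mu(1-3p^2),\\
\mathcal L(2p-\mu/2)&=a-8p^3-\mu/2+3\mu p^2.
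\end{aligned}$$
Adding gives $\mathcal LU_*=\sigma-2p-4p^3$. Since $W_*=-2p^2$, formula (4) gives $HZ_*=(\sigma,0)-\Psi$.

Integration by parts gives $\int p^kgp'=-(m_{k+1}-\mu m_k)/(k+1)$ for $k\ge0$. Therefore
$$\int U_*=m_1+\frac\mu2,\qquad \int pU_*=\frac32m_2,\qquad \int p^3U_*=\frac{7m_4-\mu m_3}4,$$
and
$$Q(Z_*)=\int U_*\mathcal LU_*+4m_4=\sigma\Big(m_1+\frac\mu2\Big)-3m_2-3m_4+\mu m_3 .$$

By (3) again, $(1/p)''=p^{-1}-\frac32ap^{-2}$. Taking means,
$$m_{-1}=\tfrac32a\,m_{-2}\ge\tfrac32a\,m_{-1}^2 .$$
So $a\le\frac23\mu$ and $\sigma\le\frac{11}6\mu$. Hölder's inequality gives $\mu\le m_1$, $m_1^2\le m_2$ and $m_1m_3\le m_4$. Hence
$$Q(Z_*)\le\tfrac{11}6\cdot\tfrac32\,m_2-3m_2-2m_4=-\tfrac14m_2-2m_4<0.\qquad∎$$

### Conclusion

We first show that, for $Z=(U,V)\in X$,
$$\langle Z,HZ_*\rangle=0\ \text{ and }\ Z\notin\mathbb C\Psi'\quad\Longrightarrow\quad Q(Z)>0. \tag{6}$$
Let $\Lambda Z=U(x_0)+U(-x_0)$. By (4) and Lemma 1, $Q\ge0$ on $\ker\Lambda$, with equality only on $\mathbb C\Psi'$. In particular $\Lambda Z_*\neq0$. Choose $t\in\mathbb C$ with $\Lambda(Z-tZ_*)=0$. Then
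$$0\le Q(Z-tZ_*)=Q(Z)+|t|^2Q(Z_*).$$
If $Q(Z)\le0$, this forces $t=0$ and $Q(Z)=0$, so $Z\in\mathbb C\Psi'$. This proves (6).

Now let $Z$ solve (2) with $\lambda\ne0$. Then $HZ\in H^1\times H^1$ and $Z\notin\mathbb C\Psi'$. Since $\partial_xHZ_*=-\Psi'$,
$$\lambda\langle Z,HZ_*\rangle=\langle\partial_xHZ,HZ_*\rangle=\langle HZ,\Psi'\rangle=0 .$$
So $Q(Z)>0$ by (6). But $\lambda Q(Z)=\langle\partial_xHZ,HZ\rangle$ is purely imaginary. Hence $\operatorname{Re}\lambda=0$, and Theorem A is proved. ∎

**Remark (the error in [1]).** Lemmas 1 and 2 show that $\mathcal L$ and $H$ each have exactly one negative eigenvalue, whereas [1] counts two. Appendix B of [1] solves $\mathcal Ly=0$ numerically with $y(0)>0$ and $y'(0)=0$. It finds $y'(L)>0$ and reads this sign the wrong way.

Indeed, the Wronskian of $y(x)$ and $y(L-x)$ gives $y(0)y'(L)=2y(L/2)y'(L/2)$. By Sturm separation with $p'$, the function $y$ has exactly one zero in $(0,L/2)$. So $y'(L)>0$ says that $y$ is negative and still decreasing at $L/2$. This places $0$ *below* the second even eigenvalue, in agreement with Lemma 1. With this correction, the instability index $2-1$ of [1] becomes $1-1=0$.

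## 3. Proof of Theorem B

### Setting

Rescale the period to $2\pi$. Let $\langle k\rangle=(1+k^2)^{1/2}$, $\nu=\int v_0$ and $\omega_k=k^3-\nu k$. Implicit constants may depend on a bound for $|\nu|$. Write
$$u=\sum_k\langle k\rangle^{-s}f_k(t)e^{i(kx+\omega_kt)},\qquad v=\nu+\sum_{n\ne0}h_n(t)e^{inx}.$$
For $z=(f,h)$, system (1) becomes $\dot z=B(z,z)$, where $B$ is the time-dependent bilinear map given by
$$\dot f_k=\sum_{j\ne k}\alpha_{kj}e^{-i\Omega t}f_jh_{k-j},\qquad \dot h_n=\sum_{k-j=n}\beta_{kj}e^{i\Omega t}f_kf_{-j}.$$
Here
$$\alpha_{kj}=-ik\frac{\langle k\rangle^s}{\langle j\rangle^s},\qquad \beta_{kj}=\frac{-i(k-j)}{2\langle k\rangle^s\langle j\rangle^s},\qquad \Omega=\omega_k-\omega_j=(k-j)(k^2+kj+j^2-\nu).$$
For $k\ne j$ we have $\langle\Omega\rangle\gtrsim\langle k-j\rangle(k^2+j^2)$. Since $0\le s\le\frac12$, it follows that
$$|\alpha_{kj}|+|\beta_{kj}|\lesssim\langle\Omega\rangle^{1/2},\qquad\langle k-j\rangle^3\lesssim\langle\Omega\rangle. \tag{7}$$

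Let a hat denote the Fourier transform in time. For sequences of functions of $t$, set $\|z\|_b=\|\langle\tau\rangle^b\hat z\|_{\ell^2L^2}$ and
$$\|z\|_Y=\|z\|_{1/2}+\|\hat z\|_{\ell^2L^1},\qquad \|z\|_N=\|z\|_{-1/2}+\|\langle\tau\rangle^{-1}\hat z\|_{\ell^2L^1}.$$
Then $Y\subset C(\mathbb R;\ell^2)$. A solution is *of class $Y$* if its $z$ extends to an element of $Y$. This is the space used in [1], applied to $u(t,x+\nu t)$ and $v-\nu$.

Fix a real $\chi\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,1]$. Let $\chi_T(t)=\chi(t/T)$ for $0<T\le1$. We use the standard bounds
$$\|\chi_Tz\|_Y\lesssim\|z\|_Y,\qquad\|\chi_Tz\|_{2/5}\lesssim T^{1/10}\|z\|_Y,\qquad\Big\|\chi\int_0^tz\,dt'\Big\|_Y\lesssim\|z\|_N. \tag{8}$$

The first holds because the scalar version of $Y$ is an algebra, by Young's inequality, and the $\chi_T$ are bounded in it. The second follows by interpolation with $\|\chi_Tz\|_0\lesssim T^{1/2}\|z\|_Y$. For the third, write
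$$\int_0^tz\,dt'=\frac1{2\pi}\int_{\mathbb R}\hat z(\tau)\frac{e^{it\tau}-1}{i\tau}\,d\tau.$$
For $|\tau|\le1$ the functions $\chi(t)(e^{it\tau}-1)/\tau$ are bounded in $H^1_t$, hence in the scalar version of $Y$. For $|\tau|>1$ the two terms are bounded separately, directly from the definition of $N$.

### The estimate

**Lemma 3.** $\ \|B(z,\tilde z)\|_N\lesssim\|z\|_{1/2}\|\tilde z\|_{2/5}+\|z\|_{2/5}\|\tilde z\|_{1/2}$.

*Proof.* Write $|F|_b=\|\langle\tau\rangle^bF\|_{\ell^2L^2}$. By duality and (7), for either component of $B$ it suffices to bound
$$\sum_{k\ne j}\langle\Omega\rangle^{1/2}\int_{\tau_1+\tau_2+\tau_3=\Omega}F_1(k,\tau_1)F_2(j,\tau_2)F_3(k-j,\tau_3)\,d\tau_1d\tau_2 .$$
Up to reflections, two of the $F_i$ are the moduli of the transforms of the inputs. The remaining one is a test function $F\ge0$. Either $|F|_{1/2}\le1$, or $F(n,\tau)=\gamma(n)\langle\tau\rangle^{-1}$ with $\|\gamma\|_{\ell^2}\le1$. In both cases $|F|_{2/5}\lesssim1$.

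Consider the region where $|\tau_i|$ is the largest of the three, so that $\langle\Omega\rangle\lesssim\langle\tau_i\rangle$. Apply Cauchy–Schwarz first with the two arguments of $F_i$ fixed, and then in those arguments. The contribution is at most a constant times
$$K^{1/2}\,|F_i|_{1/2}\prod_{l\ne i}|F_l|_{2/5},$$
where
$$K=\sup\sum\int_{\mathbb R}\langle\tau\rangle^{-4/5}\langle\Omega-\tau_i-\tau\rangle^{-4/5}d\tau\lesssim\sup\sum\langle\Omega-\tau_i\rangle^{-3/5}.$$
The supremum is over the arguments of $F_i$, and the sum is over the one remaining free integer.

With $k$, $j$ or $k-j\ne0$ fixed, $\Omega-\tau_i$ is a polynomial of degree 2 or 3 in that integer. Its leading coefficient has modulus at least 1. Hence $\langle\Omega-\tau_i\rangle\gtrsim\langle r\rangle^2$, where $r$ is the distance to the nearest complex root. Since $6/5>1$, we get $K\lesssim1$.

This proves the required bound unless $F_i$ is a test function of the second kind. In that case use instead
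$$\langle\Omega\rangle^{1/2}\langle\tau_i\rangle^{-1}\lesssim\langle\Omega\rangle^{-1/4}\prod_{l\ne i}\langle\tau_l\rangle^{-1/8}.$$
Put $\gamma_i=\gamma$, and $\gamma_l=\int_{\mathbb R}\langle\tau\rangle^{-1/8}F_l\,d\tau$ for $l\ne i$. Since $\frac18+\frac25>\frac12$, we have $\|\gamma_l\|_{\ell^2}\lesssim|F_l|_{2/5}$ for $l\ne i$. By (7), the contribution is at most a constant times
$$\sum_{k,j}\gamma_1(k)\gamma_2(j)\langle k-j\rangle^{-3/4}\gamma_3(k-j)\lesssim\prod_{l=1}^3\|\gamma_l\|_{\ell^2}.$$
The last step is Young's inequality, using $\langle n\rangle^{-3/4}\in\ell^2$. ∎

### Part 1

Let $z_0$ represent the data, and define
$$B_T(z,\tilde z)=\chi\int_0^tB(\chi_Tz,\chi_T\tilde z)\,dt',\qquad\Gamma z=\chi z_0+B_T(z,z).$$
By (8) and Lemma 3, $\|B_T(z,\tilde z)\|_Y\lesssim T^{1/10}\|z\|_Y\|\tilde z\|_Y$. So for small $T$, the map $\Gamma$ is a $\frac12$-contraction of a ball centered at $0$ in $Y$. The ball and $T$ depend only on a bound for the data. Since $\Gamma$ preserves reality of $(u,v)$, its fixed point gives a real solution on $[-T,T]$.

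*Uniqueness.* Let $z,\tilde z\in Y$ be solutions with the same data on an interval containing $0$. Let $I$ be the part of that interval in $[-\delta,\delta]$. If $y\in Y$ equals $z-\tilde z$ on $I$, then so does $B_\delta(y,z)+B_\delta(\tilde z,y)$. For small $\delta$ the latter has norm at most $\frac12\|y\|_Y$. Iterating gives $z=\tilde z$ on $I$. Time translation and continuity extend this to the whole interval.

*Continuous dependence.* If $z^\sharp$ is the fixed point of another $\frac12$-contraction $\Gamma^\sharp$ of the same ball, then
$$\|z-z^\sharp\|_Y\le2\|\Gamma z-\Gamma^\sharp z\|_Y. \tag{9}$$
For fixed $z$, the element $\Gamma z$ is continuous in $(z_0,\nu)$. This is clear when $z$ has finitely many modes, and it follows in general by density and the uniform bound on $B_T$. So the fixed point is continuous in the data. The map $(z,\nu)\mapsto(u,v)\in C([-T,T];H^s\times L^2)$ is continuous by dominated convergence.

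*Global existence.* Take $s=0$, and let $\Pi_J$ be the projection onto modes of modulus at most $J$. By (9) with $\Gamma^\sharp=\Pi_J\Gamma$, the solutions $(u^J,v^J)$ of
$$u_t+\Pi_J(uv)_x+u_{xxx}=0,\qquad v_t+\Pi_J(uu_x)=0$$
with data $\Pi_J(u_0,v_0)$ converge to $(u,v)$ in $C([-T,T];L^2\times L^2)$. These finite-dimensional systems conserve $M,P,E$, by integration by parts. So $(u,v)$ conserves $M$ and $P$. Since $T$ depends only on $P$, the solution is global.

### Part 2

Let $u_0\in H^1$. Since $|\int u^2v|\le P\|u\|_\infty$,
$$\|u\|_{H^1}^2\le2E+2P+CP\|u\|_{H^1}. \tag{10}$$
Thus the $u^J$ are uniformly bounded in $H^1$. By interpolation they converge to $u$ uniformly in $(t,x)$. Hence $\int(u^J)^2v^J\to\int u^2v$, and the limit is continuous in $t$. Weak lower semicontinuity gives $u(t)\in H^1$ and $E(t)\le E(0)$ for $|t|\le T$.

Restarting at time $t$ and using uniqueness gives $E(0)\le E(t)$. So $E$ is conserved, and therefore $\|u(t)\|_{H^1}$ is continuous. The function $u$ is also weakly continuous in $H^1$, so it is strongly continuous. Iteration covers all times, and (10) gives the uniform bound. ∎

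## 4. Proof of Corollary C

Return to the notation of Section 2, now with real functions. We use a penalized Lyapunov functional, as in [2, 8]. Put $R=\sigma M-P$ and
$$\mathcal V=E+P-aM+\frac{(R-R(\Psi))^2}{|Q(Z_*)|}.$$
This functional is translation invariant, and it is conserved by Theorem B.

By (3), $\Psi$ is a critical point of $E+P-aM$, with Hessian $H$. By Lemma 2, $R'(\Psi)=HZ_*$. So for $\|Z\|_X\le1$,
$$\mathcal V(\Psi+Z)-\mathcal V(\Psi)=\tfrac12\widetilde Q(Z)+O(\|Z\|_X^3),\qquad \widetilde Q(Z)=Q(Z)+\frac{2\langle Z,HZ_*\rangle^2}{|Q(Z_*)|}.$$
Write $Z=Z_1+tZ_*$ with $\langle Z_1,HZ_*\rangle=0$. Then $\widetilde Q(Z)=Q(Z_1)+t^2|Q(Z_*)|$. By (6), this is positive unless $Z\in\mathbb R\Psi'$.

We claim that $\widetilde Q$ is coercive on the $X$-orthogonal complement of $\Psi'$. The difference $\widetilde Q(Z)-\|Z\|_X^2$ is weakly sequentially continuous on $X$, because
$$Q(Z)-\|Z\|_X^2=-\int(2p^2U^2+4pUV)$$
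and $H^1$ embeds compactly in $L^2$. Suppose unit vectors $Z_n$ in that complement had $\widetilde Q(Z_n)\to0$. Along a subsequence they would converge weakly to some $Z$ in the complement with $\widetilde Q(Z)-\|Z\|_X^2=-1$. Then $Z\ne0$ and $\widetilde Q(Z)\le0$, a contradiction.

Translate $(u,v)$ so that the nearest translate of the wave is $\Psi$ itself. Then $Z=(u,v)-\Psi$ is $X$-orthogonal to $\Psi'$, and $\|Z\|_X=d(u,v)$. Hence
$$C^{-1}d(u,v)^2\le\mathcal V(u,v)-\mathcal V(\Psi)\le C\,d(u,v)^2$$
whenever $d(u,v)$ is small. Along a solution, $\mathcal V$ is constant and $d$ is continuous. So a solution that starts close enough to the orbit never leaves this neighborhood, and it satisfies the stated bound. ∎
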